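\documentclass[amsmath,amssymb,nofootinbib,prd,a4paper,twocolumn]{revtex4-1}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\UU}{\mathrm{U}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\LH}{\Lambda_{\rm HC}}

\begin{document}
\title{Resonant composite dark matter and Higgs at the TeV scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a composite Higgs model whose confining dynamics also provides thermal dark matter with large, velocity-dependent self-interactions. The dark matter consists of pseudo-Nambu-Goldstone bosons with a technically natural mass. An anomaly-free chiral gauging of their flavor symmetry implies a mass sum rule, which puts a heavier state of the same multiplet at the two-particle threshold with an unsuppressed cubic coupling. Loops detune this resonance by roughly the amount suggested by dwarf galaxies. Freeze-out proceeds through a dark photon and requires a decay constant $f\lesssim3$~TeV. For $f=2$~TeV and a mass of $0.4$~GeV, the cross-section per mass is about $5~{\rm cm^2/g}$ at $100$~km/s and is negligible in ultra-faint dwarfs and clusters. The cancellations required are one part in $10$ in the dark sector and one part in $70$ in the Higgs potential, compared with $10^{10}$ and $10^4$ in the earlier model with contact interactions.
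\end{abstract}

\maketitle

Most of the matter in the Universe is dark~\cite{Planck}. Collisionless dark matter (DM) describes its large-scale distribution well, but predicts denser galactic centers than are often observed. These core-cusp and ``too big to fail'' problems can be eased by DM self-interactions~\cite{Spergel,Tulin}. Dwarf and low surface brightness galaxies, with collision velocities of about $50$--$200$~km/s, prefer $\sigma_{SI}/m$ of a few ${\rm cm^2/g}$~\cite{KTY}. Clusters~\cite{Sagunski} and some ultra-faint dwarfs~\cite{Hayashi} allow only $\mathcal O(0.1)~{\rm cm^2/g}$. A narrow resonance gives a cross-section that peaks at intermediate velocities, and the fit of Ref.~\cite{Chu} places it at $v_R=108^{+28}_{-43}$~km/s. Its mass must then equal twice the DM mass to about one part in $10^7$, which calls for an explanation.

Rosenlyst~\cite{Ros1} proposed that self-interacting DM (SIDM) and the Higgs are pseudo-Nambu-Goldstone bosons (pNGBs) of one confining theory, so that the composite Higgs (CH) dynamics~\cite{KaplanGeorgi} addresses both these problems and the naturalness of the Standard Model (SM). There the DM scatters through a quartic coupling $\lambda_\Phi\sim1$, and the cross-section does not depend on velocity. The benchmark has $f=22$--$32$~TeV, so the Higgs potential is tuned to one part in $10^4$. Moreover, the operator that generates $\lambda_\Phi$ contributes $-13\lambda_\Phi f^2/32$ to the squared DM mass, and this must cancel to one part in $10^{10}$.\footnote{The dependence of that DM mass on the misalignment angle also gives a Higgs coupling $(37/9)\lambda_0v_{\rm SM}h|\Phi|^2$, where $\lambda_0\geq0.1$ sets the relic density. The resulting invisible width is $160\,\lambda_0^2$~GeV, far above the total Higgs width.} A later CH model~\cite{Ros2} obtains a velocity dependence, but its DM is an elementary fermion, and it needs a mediator lighter than $1$~MeV in a sector colder than the SM.

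Threshold resonances have been studied outside the CH framework. In dark QCD they can be arranged through the quark masses~\cite{TMM}, and a $\theta$ angle then allows a thermal relic~\cite{Theta}. Kaluza-Klein towers give a $2:1$ mass ratio in five dimensions~\cite{LeeTsai,Abdughani}. Closest to our work is Ref.~\cite{Csaki}, where supersymmetric QCD fixes the ratio and loops supply the detuning. We borrow the latter idea. In that model the DM mass is a few MeV and freeze-out is excluded.

This letter gives a four-dimensional, non-supersymmetric model with the following ingredients:
\begin{itemize}
\item[i)] a pNGB Higgs with custodial symmetry and $f$ of a few TeV at most;
\item[ii)] composite DM, stable by a global symmetry, whose mass involves no cancellation;
\item[iii)] a relic density from freeze-out in the SM plasma;
\item[iv)] a self-interaction that peaks at galactic velocities;
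\item[v)] a resonance whose position is fixed by the charges and is radiatively stable.
\end{itemize}
To our knowledge, no earlier model combines them. The new element is the sum rule behind v). It uses the known fact that weak gauging generates a pNGB potential, which was applied to DM in chiral dark sectors~\cite{Harigaya} and in CH models~\cite{Balkin}.

Consider a confining group $G_{\rm HC}$ with two kinds of fermions in different representations. The fermions $Q$ carry electroweak (EW) charges and form the Higgs. The fermions $\Lambda$ are three massless SM-singlet Dirac flavors in a complex representation. They condense at $\LH\sim4\pi f$ and give an octet of pNGBs, $U=\exp(i\sqrt2\,\Pi/f)$. As in Ref.~\cite{Ros1}, we take a common decay constant for the two sectors. The SM fermions couple only to $Q$, so they respect $\SU(3)_L\otimes\SU(3)_R$.

Let weakly coupled vector bosons, labeled by $A$, couple to $\Lambda_L$ and $\Lambda_R$ with diagonal charge matrices $l^A$ and $r^A$. To second order in their couplings, the potential is
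\begin{equation}\label{eq:V}
V=-\sum_Ac_A\,\Tr\big[l^AUr^AU^\dagger\big].
\end{equation}
The strong, top and EW interactions affect only the constants $c_A$. We write $l_{ij}=l_i-l_j$ and $r_{ij}=r_i-r_j$, and name the complex fields $\Phi_1=\Pi_{12}$, $\Phi_2=\Pi_{23}$ and $R=\Pi_{13}$. Expanding around $U=1$ gives their masses and a cubic term $i\mu\,\Phi_1\Phi_2R^*+{\rm h.c.}$, with
\begin{align}
m_{ij}^2&=\frac{2}{f^2}\sum_Ac_A\,l^A_{ij}r^A_{ij},\label{eq:mij}\\
\mu&=\frac{\sqrt2}{f^3}\sum_Ac_A\big(l^A_{12}r^A_{23}-l^A_{23}r^A_{12}\big)\label{eq:mu}
\end{align}
(see the Supplementary Material for the derivations). Since $l_{13}=l_{12}+l_{23}$, and likewise for $r$,
\begin{multline}\label{eq:sum}
m_{13}^2-2\big(m_{12}^2+m_{23}^2\big)\\
=-\frac2{f^2}\sum_Ac_A\big(l^A_{12}-l^A_{23}\big)\big(r^A_{12}-r^A_{23}\big).
\end{multline}
Suppose that, for each boson, \emph{either the left-handed or the right-handed charges are equally spaced}. Then the right-hand side vanishes for all $c_A$. If a symmetry also exchanges $\Phi_1$ and $\Phi_2$, so that $m_{12}=m_{23}\equiv m$, it follows that
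\begin{equation}\label{eq:ratio}
m_R=2m ,
\end{equation}
while $\mu$ need not vanish. The protection is collective, as in Little Higgs models~\cite{ACG}: a violation requires unequal spacing on both sides at once. A single boson would not suffice, since its $\mu$ vanishes exactly at threshold.

\begin{table}[t]
\begin{tabular}{cccccc}
\hline
 & $\SU(4)_{\rm HC}$ & $\SU(2)_L\otimes\SU(2)_R$ & $\UU(1)_1$ & $\UU(1)_2$ & $\UU(1)_\Lambda$\\
\hline
$Q$ & $\mathbf6$ & $(\mathbf2,\mathbf2)\oplus(\mathbf1,\mathbf1)$ & $0$ & $0$ & $0$\\
$\Lambda_1$ & $\mathbf4$ & singlet & $k$ & $1$ & $1$\\
$\Lambda_2$ & $\mathbf4$ & singlet & $-k$ & $-1$ & $0$\\
$\Lambda_3$ & $\mathbf4$ & singlet & $3$ & $-3$ & $-1$\\
$\widetilde\Lambda_1$ & $\overline{\mathbf4}$ & singlet & $-3$ & $3$ & $-1$\\
$\widetilde\Lambda_2$ & $\overline{\mathbf4}$ & singlet & $-1$ & $-k$ & $0$\\
$\widetilde\Lambda_3$ & $\overline{\mathbf4}$ & singlet & $1$ & $k$ & $1$\\
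\hline
\end{tabular}
\caption{The new left-handed Weyl fermions, with $\widetilde\Lambda_i=(\Lambda_{iR})^c$. Hypercharge is $T_R^3$. The groups $\UU(1)_{1,2}$ are gauged, and the symmetry $\UU(1)_\Lambda$ forbids the mass term $\Lambda_3\widetilde\Lambda_1$.}
\label{tab:model}
\end{table}

We now realize these conditions with the fields of Table~\ref{tab:model}. The hypercolor content is that of Ref.~\cite{Ferretti}, with the fundamental fermions taken to be color neutral. The theory is asymptotically free, and we assume the standard breaking pattern
\begin{equation}
\frac{\SU(5)_Q\otimes\SU(3)_L\otimes\SU(3)_R\otimes\UU(1)_\Theta}{\SO(5)_Q\otimes\SU(3)_V}.
\end{equation}
The $\SU(5)/\SO(5)$ factor provides the Higgs~\cite{DGK}, and the mass of $Q$ makes the singlet $\Theta$ heavy. The $\UU(1)_1\otimes\UU(1)_2$ charges form three opposite pairs, so all gauge anomalies cancel. The theory has a $\mathbb Z_2$ symmetry that exchanges $\Lambda_i\leftrightarrow\widetilde\Lambda_{4-i}$ and the gauge fields $X_1\leftrightarrow X_2$, together with hypercolor conjugation. It equates the two gauge couplings, $g_1=g_2=g$, and exchanges $\Phi_1$ and $\Phi_2$. The charges $r^1=(3,1,-1)$ and $l^2=(1,-1,-3)$ are equally spaced, as required.

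As in Ref.~\cite{Ros1}, we include a four-fermion operator in the $\Lambda$--sector. We take the square of the $\UU(1)_\Lambda$ current, as induced by a heavy vector boson. It adds to Eq.~\eqref{eq:V} a term with $l=r=\tau\equiv{\rm diag}(1,0,-1)$ and $c_0\equiv m_0^2f^2/2$, which also obeys the sum rule. For the light bosons, $c_{1,2}=Cg^2f^4$ with $C>0$~\cite{Witten}. The pion mass splitting gives $C\simeq0.8$ in QCD, and $1/N$ scaling suggests $C\simeq0.6$ here. The two neutral Goldstone bosons are eaten by $X_\pm=(X_1\pm X_2)/\sqrt2$, so no massless state remains. We find
\begin{equation}\label{eq:spectrum}
\begin{aligned}
m^2&=m_0^2+4C(k-3)g^2f^2,\\
m_+^2&=\tfrac32(k+1)^2g^2f^2,\quad m_-^2=\tfrac12(k-7)^2g^2f^2,\\
\mu&=\xi\,\frac{m^2}{f},\qquad \xi=\frac{8\sqrt2\,C\rho^2}{k+1},
\end{aligned}
\end{equation}
where $\rho=m_+/m$. The vacuum $U=1$ is the global minimum if $\xi<3\sqrt2$. The fields $\Phi_{1,2}$ are stable by flavor conservation and form the DM. For $k>3$ their squared mass is a sum of positive terms, each of which vanishes when the chiral symmetry is restored. This establishes ii).

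To assure v), we must control the detuning $\delta\equiv(m_R^2-4m^2)/m^2$, which equals $v_R^2$ when positive. It receives contributions from loops and from a kinetic mixing $-\frac\chi2X_{1\mu\nu}X_2^{\mu\nu}$. To leading logarithmic accuracy,
\begin{equation}\label{eq:delta}
\delta=-12C\rho^2\chi+\frac{m^2L}{16\pi^2f^2}\Big[3\xi^2-6\rho^2-9\rho^2\big(\rho^2-\rho_-^2\big)\Big],
\end{equation}
where $L=\ln(\LH^2/m^2)$ and $\rho_-=m_-/m$. We take $\chi$ to be of loop size. This is the case if the two $\UU(1)$ factors descend from different non-Abelian groups~\cite{Holdom}. Since $g\propto m/f$, both terms then scale as $(m/f)^2$. The natural resonance velocity is therefore a few times $m/f$, which is a galactic velocity for sub-GeV DM and a TeV decay constant.

Condition iii) is met if $X_1$ mixes kinetically with hypercharge. This leaves the sum rule intact, because it only rescales $c_1$. Both $X_\pm$ then couple to the electromagnetic current with a common strength $\epsilon e$. We choose $k=8$, for which $m_-=0.064\,m_+$. Exchange of the light $X_-$ keeps the DM in kinetic equilibrium, while $X_+$ mediates resonant annihilation, $\Phi_i\Phi_i^*\to X_+\to{\rm SM}$, as in Ref.~\cite{Feng}. The coupling of $X_+$ to the DM is tied to its mass,
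\begin{equation}\label{eq:gPhi}
g_\Phi=\frac{m_+}{2\sqrt3\,f}.
\end{equation}
As long as $X_+$ decays mainly to the SM, the relic density therefore depends only on $f$ and $\rho$, apart from the freeze-out value $x_f\simeq20$ of $x=m/T$:
\begin{equation}\label{eq:relic}
\begin{aligned}
\Omega h^2&\simeq\frac{0.010}{B(\rho)}\left(\frac f{2~\rm TeV}\right)^2,\\
B(\rho)&=[\rho(\rho+2)]^{3/2}(\rho-2)\,{\rm erfc}\sqrt{(\rho-2)x_f}\,.
\end{aligned}
\end{equation}
The maximum of $B$ is $0.195$, so $\Omega h^2=0.12$ requires $f\lesssim3$~TeV. The solution on the heavier branch is $\rho=2.21$ for $f=1$~TeV and $\rho=2.12$ for $f=2$~TeV. Unlike $R$, the boson $X_+$ is not placed near threshold by a symmetry. At $f=2$~TeV it must lie $6\%$ above it, and the logarithmic sensitivity of $\Omega$ to $g^2$ or $m_0^2$ is about $8$.

Finally, the process $\Phi_1\Phi_2\to R\to\Phi_1\Phi_2$ and its conjugate provide iv). For a Maxwellian halo with mean relative velocity $\langle v\rangle$, we define $\sigma_{SI}=\langle\sigma v\rangle/\langle v\rangle$ and obtain
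\begin{equation}\label{eq:SI}
\frac{\sigma_{SI}}{m}=\frac{\pi\,\xi^2}{8\,mf^2v_R^3}\;y^2e^{-y},\qquad y=\frac{4v_R^2}{\pi\langle v\rangle^2}.
\end{equation}
The factor $v_R^{-3}\sim10^{10}$ compensates for the weakness of Goldstone interactions, so no large quartic coupling is needed.

For concreteness, we take
\begin{equation}\label{eq:bench}
\begin{aligned}
&k=8,\quad C=0.6,\quad f=2~{\rm TeV},\quad\epsilon=5\times10^{-4},\\
&g=3.85\times10^{-5},\quad m_0=298~{\rm MeV}.
\end{aligned}
\end{equation}
This gives $m=0.40$~GeV, $m_+=0.85$~GeV, $m_-=54$~MeV, $\xi=3.4$ and $\Omega h^2\simeq0.12$. Table~\ref{tab:SI} lists the cross-section for $v_R=120$~km/s, that is, $\delta=1.6\times10^{-7}$. The loop term in Eq.~\eqref{eq:delta} is $-1.0\times10^{-6}$, so we need $\chi(\LH)\simeq-3.5\times10^{-8}$. For comparison, running from the Planck scale changes $\chi$ by $2.4\times10^{-8}$. The cancellation in $\delta$ is thus one part in $7$ when measured at $\LH$, and one part in $12$ when measured at the Planck scale. It becomes milder as $m^2$ for lighter DM. The Higgs potential is tuned to one part in $f^2/v_{\rm SM}^2\simeq70$.

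\begin{table}[t]
\begin{tabular}{ccccccc}
\hline
$\langle v\rangle$ [km/s] & $20$ & $50$ & $100$ & $200$ & $400$ & $1000$\\
$\sigma_{SI}/m$ [cm$^2$/g] & $<10^{-4}$ & $0.3$ & $5.2$ & $1.3$ & $0.1$ & $0.003$\\
\hline
\end{tabular}
\caption{Self-interaction for the benchmark in Eq.~\eqref{eq:bench}.}
\label{tab:SI}
\end{table}

The benchmark passes the main constraints on light DM. At recombination, annihilation through $X_+$ is off resonance and $p$-wave suppressed. The remaining channel, $\Phi\Phi^*\to X_-X_-$, has $\sigma v\simeq(3g_\Phi)^4/(8\pi m^2)=5\times10^{-32}~{\rm cm^3/s}$, more than three orders of magnitude below the Planck limit~\cite{Planck}. Both dark photons disappear before neutrino decoupling. The Higgs has only derivative or $m^2$-suppressed couplings to the DM, and its invisible branching ratio is a few percent at most. The cross-section per nucleon in xenon is
\begin{equation}
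\sigma_n=\frac{Z^2}{A^2}\frac{(3g_\Phi\epsilon e)^2\mu_p^2}{\pi m_-^4}\simeq6\times10^{-40}~{\rm cm^2},
\end{equation}
with $\mu_p$ the DM-proton reduced mass. The PandaX-4T limit is $2\times10^{-39}~{\rm cm^2}$ at $1$~GeV and is weaker at lower mass~\cite{PandaX}. The value of $\epsilon$ is within about a factor of two of the limits on visible dark photons~\cite{BaBar,NA48}. It cannot be lowered much without losing kinetic equilibrium, so these searches will test the scenario.

In summary, a sum rule for pNGB masses allows one confining theory to provide the Higgs and thermal, resonantly self-interacting DM at $f\simeq2$~TeV. Relative to Ref.~\cite{Ros1}, the self-interaction acquires the desired velocity dependence, the tuning of the Higgs potential improves by two orders of magnitude, and that of the dark sector by nine. Relative to Ref.~\cite{Ros2}, the DM is itself composite and shares the temperature of the SM.

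The result has four limitations. The size of $\delta$ is radiatively stable, but its value and sign depend on $\chi$ and are not predicted. The constant $C$ is estimated; $k=8$ requires $C<0.75$, and a larger $C$ calls for a larger $k$, which weakens the kinetic coupling. We estimate the analytic relic density to be accurate to about $30\%$, an error that a $1\%$ shift of $\rho$ absorbs, and we have not computed the abundance of the heavy hyperbaryons. Lastly, we have not fitted halo data, and cores in clusters would need a baryonic explanation.

\begin{thebibliography}{99}
\bibitem{Planck} Planck Collaboration, Astron. Astrophys. \textbf{641}, A6 (2020).
\bibitem{Spergel} D.~N.~Spergel and P.~J.~Steinhardt, Phys. Rev. Lett. \textbf{84}, 3760 (2000).
\bibitem{Tulin} S.~Tulin and H.-B.~Yu, Phys. Rept. \textbf{730}, 1 (2018).
\bibitem{KTY} M.~Kaplinghat, S.~Tulin and H.-B.~Yu, Phys. Rev. Lett. \textbf{116}, 041302 (2016).
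\bibitem{Sagunski} L.~Sagunski \emph{et al.}, JCAP \textbf{01}, 024 (2021).
\bibitem{Hayashi} K.~Hayashi \emph{et al.}, Phys. Rev. D \textbf{103}, 023017 (2021).
\bibitem{Chu} X.~Chu, C.~Garcia-Cely and H.~Murayama, arXiv:1810.04709.
\bibitem{Ros1} M.~Rosenlyst, arXiv:2112.14759.
\bibitem{KaplanGeorgi} D.~B.~Kaplan and H.~Georgi, Phys. Lett. B \textbf{136}, 183 (1984).
\bibitem{Ros2} M.~Rosenlyst, arXiv:2412.19371.
\bibitem{TMM} Y.-D.~Tsai, R.~McGehee and H.~Murayama, arXiv:2008.08608.
\bibitem{Theta} C.~Garc\'ia-Cely, G.~Landini and \'O.~Zapata, arXiv:2405.10367; see also arXiv:2508.21121.
\bibitem{LeeTsai} T.~Lee and Y.-D.~Tsai, arXiv:2504.00076.
\bibitem{Abdughani} M.~Abdughani, arXiv:2612.33380.
\bibitem{Csaki} C.~Cs\'aki \emph{et al.}, JHEP \textbf{11}, 162 (2022), arXiv:2208.07882.
\bibitem{Harigaya} K.~Harigaya and Y.~Nomura, arXiv:1603.03430.
\bibitem{Balkin} R.~Balkin, M.~Ruhdorfer, E.~Salvioni and A.~Weiler, arXiv:1809.09106.
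\bibitem{ACG} N.~Arkani-Hamed, A.~G.~Cohen and H.~Georgi, Phys. Lett. B \textbf{513}, 232 (2001).
\bibitem{Ferretti} G.~Ferretti, JHEP \textbf{06}, 142 (2014).
\bibitem{DGK} M.~J.~Dugan, H.~Georgi and D.~B.~Kaplan, Nucl. Phys. B \textbf{254}, 299 (1985).
\bibitem{Witten} E.~Witten, Phys. Rev. Lett. \textbf{51}, 2351 (1983).
\bibitem{Holdom} B.~Holdom, Phys. Lett. B \textbf{166}, 196 (1986).
\bibitem{Feng} J.~L.~Feng and J.~Smolinsky, arXiv:1707.03835.
\bibitem{PandaX} PandaX Collaboration, Phys. Rev. Lett. \textbf{131}, 191002 (2023); F.~Kahlhoefer \emph{et al.}, arXiv:2611.21052.
\bibitem{BaBar} BaBar Collaboration, Phys. Rev. Lett. \textbf{113}, 201801 (2014).
\bibitem{NA48} NA48/2 Collaboration, Phys. Lett. B \textbf{746}, 178 (2015).
\bibitem{ATLAS} ATLAS Collaboration, Phys. Lett. B \textbf{842}, 137963 (2023).
\bibitem{Griest} K.~Griest and M.~Kamionkowski, Phys. Rev. Lett. \textbf{64}, 615 (1990).
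\bibitem{Preskill} J.~Preskill, Annals Phys. \textbf{210}, 323 (1991).
\bibitem{AJM} J.~Honerkamp, Nucl. Phys. B \textbf{36}, 130 (1972); R.~Alonso, E.~E.~Jenkins and A.~V.~Manohar, arXiv:1511.00724.
\bibitem{KT} E.~W.~Kolb and M.~S.~Turner, \emph{The Early Universe} (Addison-Wesley, 1990).
\bibitem{Binder} T.~Binder, T.~Bringmann, M.~Gustafsson and A.~Hryczuk, arXiv:1706.07433.
\end{thebibliography}

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{E\arabic{equation}}
\begin{center}\Large\textbf{Supplementary material}\end{center}

\section{The Higgs sector and its coupling to the dark sector}

The one-loop hypercolor coefficient is $b=\frac{44}3-\frac23(5+3)=\frac{28}3>0$. The Higgs sector follows Ref.~\cite{DGK}. We write $\Sigma=\exp(2i\Pi_Q/f)$, with $\Pi_Q$ a real symmetric traceless $5\times5$ matrix and the Higgs doublet in the entries $(\Pi_Q)_{a5}$. The top mass comes from a four-fermion operator $q_Lt_R^cQQ$, whose flavor completion we do not specify. We choose its couplings so that the top couples to ${\rm Im}\,\Sigma_{a5}$. The leading potential is then invariant under $\Sigma\to\eta\Sigma^*\eta$, with $\eta={\rm diag}(1,1,1,1,-1)$. The Higgs is even and all other fields in $\Pi_Q$ are odd, so the triplets have no tadpole and the vacuum is custodial. Along the Higgs direction,
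\begin{equation}
V_Q=-a\cos2\theta-a'\sin^22\theta,\qquad v_{\rm SM}=f\sin\theta ,
\end{equation}
where $a$ arises from EW loops and the mass of $Q$, and $a'$ from top loops. The minimum is at $\cos2\theta=a/2a'$, with the usual tuning of order $v_{\rm SM}^2/f^2$. The dark potential does not depend on the overall phase of $U$, and hence not on $\Theta$ or on the hypercolor vacuum angle.

None of these interactions breaks $\SU(3)_L\otimes\SU(3)_R$. The leading portal is therefore $(c_H/f^2)|H|^2\,\frac12(\partial\Pi^a)^2$, with $|c_H|\lesssim1$. Summing over the eight pNGBs gives
\begin{equation}
\Gamma(h\to\Pi\Pi)=\frac{c_H^2v_{\rm SM}^2m_h^3}{16\pi f^4}=0.15\,c_H^2~{\rm MeV}\qquad(f=2~{\rm TeV}).
\end{equation}
The branching ratio is below $4\%$, and the limit on invisible decays is $10.7\%$~\cite{ATLAS}.

The theory also has stable hyperbaryons $Q\Lambda\Lambda$ with masses $M\sim10f$. We assume that the lightest is an EW singlet. If they annihilate near the unitarity limit, they form a fraction of order $(M/100~{\rm TeV})^2$ of the DM~\cite{Griest}, which we neglect.

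\section{The dark potential and vacuum alignment}

The dark Lagrangian is
\begin{equation}
\mathcal L=\frac{f^2}4\Tr\big[D_\mu U^\dagger D^\mu U\big]-V,\qquad
D_\mu U=\partial_\mu U-ig\sum_{A=1,2}X_{A\mu}\big(l^AU-Ur^A\big),
\end{equation}
with charges read from Table~\ref{tab:model}:
\begin{equation}\label{eq:charges}
l^1=(k,-k,3),\quad r^1=(3,1,-1),\qquad l^2=(1,-1,-3),\quad r^2=(-3,k,-k).
\end{equation}
The traceless parts of $l$ and $r$ are spurions in the $(\mathbf8,\mathbf1)$ and $(\mathbf1,\mathbf8)$. An $\SU(3)_R$ rotation sets $U=1$ and replaces $r$ by $UrU^\dagger$. Hence an invariant built only from $l$ is independent of $U$, and the same holds for $r$. An invariant bilinear in $l$ and $r$ must be a singlet in $\mathbf8\otimes\mathbf8$, which is unique. This proves Eq.~\eqref{eq:V}, to all orders in the interactions that preserve the chiral symmetry.

We write $V=-\sum_{ij}a_{ij}|U_{ij}|^2$, with $a_{ij}=\sum_Ac_Al^A_ir^A_j$. For $i\neq j$,
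\begin{equation}
|U_{ij}|^2=\frac2{f^2}|\Pi_{ij}|^2\pm\frac{2\sqrt2}{f^3}\,{\rm Im}\big(\Phi_1\Phi_2R^*\big)+\mathcal O(\Pi^4),
\end{equation}
with the upper sign for $ij=12,23,31$. Unitarity fixes the diagonal entries, which have no cubic term. Thus
\begin{equation}
m_{ij}^2=\frac2{f^2}\big(a_{ii}+a_{jj}-a_{ij}-a_{ji}\big),\qquad
\mu=\frac{\sqrt2}{f^3}\big(a_{12}+a_{23}+a_{31}-a_{21}-a_{32}-a_{13}\big),
\end{equation}
which are Eqs.~\eqref{eq:mij} and~\eqref{eq:mu}. For a single boson, these expressions imply
\begin{equation}
2f^2\mu^2=\big[m_{13}^2-(m_{12}+m_{23})^2\big]\big[m_{13}^2-(m_{12}-m_{23})^2\big],
\end{equation}
so that $\mu$ vanishes at threshold. For the charges in Eq.~\eqref{eq:charges}, the sum $\sum_Al^A_{ij}r^A_{ij}$ equals $2(k-3)$, $2(k-3)$ and $8(k-3)$ for $ij=12$, $23$ and $13$. Each boson contributes $6(k+1)$ to $l_{12}r_{23}-l_{23}r_{12}$, so $\mu=12\sqrt2\,C(k+1)g^2f$.

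The matrix $|U_{ij}|^2$ has unit row and column sums, and therefore four independent entries. Consequently the three masses and $\mu$ determine the potential up to a constant:
\begin{equation}\label{eq:V01}
V=V_0+V_1,\qquad V_0=\frac{m^2f^2}4\Tr\big([\tau,U]^\dagger[\tau,U]\big),\qquad
V_1=-\frac{\mu f^3}{2\sqrt2}\big(|U_{12}|^2-|U_{21}|^2\big).
\end{equation}
This is a linear function of a doubly stochastic matrix, so by Birkhoff's theorem its minimum is attained at a permutation. The identity has $V=0$, the transpositions have $V=m_{ij}^2f^2/2$, and the two cycles have $V=\frac32m^2f^2\mp\mu f^3/(2\sqrt2)$. The identity is thus the global minimum when $\xi<3\sqrt2$, or $C<3(k+1)/(8\rho^2)$.

The four-fermion operator has a scale $F\sim4\pi f^2/m_0\sim10^8$~GeV. It can be generated by a vector boson of mass $M_0\sim100$~TeV that couples to the $\UU(1)_\Lambda$ current with strength $g_0=M_0/F\lesssim10^{-3}$. The mixed anomalies of this boson can be canceled by its St\"uckelberg field or by heavy fermions~\cite{Preskill}. Box diagrams correct the flavor structure of the operator at relative order $g_0^2/16\pi^2\lesssim10^{-8}$.

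\section{The masses and the one-loop detuning}

The gauge boson masses are $\frac12g^2f^2\,\Tr(l-r)^2$. For $X_+$ and $X_-$, the matrix $l-r$ equals $(k+1)\,{\rm diag}(1,-2,1)/\sqrt2$ and $(k-7)\,\tau/\sqrt2$, respectively. These are orthogonal and give $m_\pm$ in Eq.~\eqref{eq:spectrum}. The couplings $q_{V,A}=g(l_{ij}\pm r_{ij})/2$ are
\begin{equation}\label{eq:couplings}
\begin{array}{c|ccc}
(q_V,q_A)&\Phi_1&\Phi_2&R\\ \hline
X_+&(g_\Phi,\,3g_\Phi)&(g_\Phi,\,-3g_\Phi)&(2g_\Phi,\,0)\\
X_-&(3g_\Phi,\,g_a)&(-3g_\Phi,\,g_a)&(0,\,2g_a)
\end{array}
\qquad g_\Phi=\frac{(k+1)g}{2\sqrt2},\quad g_a=\frac{(k-7)g}{2\sqrt2}.
\end{equation}
The first of these relations is Eq.~\eqref{eq:gPhi}. We compute the logarithmic mass shifts in Landau gauge, where scalar and vector loops separate.

\emph{Scalar loops.} For a sigma model with coordinates $\phi^a$ and curvature $\mathcal R$, the logarithmic terms with at most two derivatives are~\cite{AJM}
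\begin{equation}
\Delta\mathcal L=\frac L{64\pi^2}\,{\rm tr}\,\mathcal X^2,\qquad
\mathcal X_{ab}=\nabla_a\nabla_bV+\mathcal R_{acbd}\,\partial_\mu\phi^c\partial^\mu\phi^d .
\end{equation}
In Eq.~\eqref{eq:V01}, $V_0$ is even and $V_1$ is odd under $\Pi\to-\Pi$, so their cross term does not shift the masses.

The even part is $V_0=\frac12K^aK_a$, where $K=im[\tau,U]$ is a Killing vector. The Killing identity gives
\begin{equation}
\mathcal X_{ab}=W_{ab}+\mathcal R_{acbd}\big(\partial_\mu\phi^c\partial^\mu\phi^d-K^cK^d\big),\qquad W_{ab}=\nabla_aK^c\,\nabla_bK_c .
\end{equation}
At quadratic order in the fields, the curvature term contributes a multiple of $|\partial\Pi_{ij}|^2-m_{ij}^2|\Pi_{ij}|^2$ for each mode, which does not move the poles. Next, $\nabla K$ acts as $\frac{im}2\,{\rm ad}\,S$, with $S=\tau+U\tau U^\dagger$. For $\SU(3)$ one has ${\rm tr}\,({\rm ad}\,S)^4=9(\Tr S^2)^2$, and $\Tr S^2$ is linear in $V_0$. At quadratic order, ${\rm tr}\,W^2$ is therefore proportional to $V_0$ and preserves the mass ratio. Hence $V_0$ does not contribute to $\delta$.

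The odd part contributes through the bubble with two cubic vertices. It shifts each of $m_{12}^2$, $m_{23}^2$ and $m_{13}^2$ by $-\mu^2L/16\pi^2$, and so shifts $m_R^2-4m^2$ by $3\mu^2L/16\pi^2$.

\emph{Vector loops.} The exchange and seagull diagrams are those of scalar QED, with vertices $q_V$ and $q_V^2-q_A^2$:
\begin{equation}
\Delta m_{ij}^2=\frac{3L}{16\pi^2}\sum_\pm\Big[q_V^2\,m_{ij}^2-\big(q_V^2-q_A^2\big)m_\pm^2\Big].
\end{equation}
From Eq.~\eqref{eq:couplings}, $\sum_\pm q_V^2$ is $4g_\Phi^2$ for $R$ and $10g_\Phi^2$ for $\Phi_i$. The combination $(q_V^2-q_A^2)_R-4(q_V^2-q_A^2)_\Phi$ is $\pm36g_\Phi^2$ for $X_\pm$. The shift of $m_R^2-4m^2$ is therefore
\begin{equation}
-\frac{L\,g_\Phi^2}{16\pi^2}\Big[72\,m^2+108\,\big(m_+^2-m_-^2\big)\Big].
\end{equation}

\emph{Kinetic mixing.} The mixing $\chi$ gives an off-diagonal propagator proportional to $-\chi$. It enters Eq.~\eqref{eq:sum} through $l^1_{12}-l^1_{23}=3(k+1)$ and $r^2_{12}-r^2_{23}=-3(k+1)$, and contributes $-18C(k+1)^2g^2f^2\chi=-12Cm_+^2\chi$. Adding the three contributions and using $g_\Phi^2=m_+^2/12f^2$ gives Eq.~\eqref{eq:delta}. For the benchmark, the bracket is $-174$ and $L=22$. Non-logarithmic terms, which we omit, are smaller by a factor of order $1/L$. Above $\LH$, the mixing runs as
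\begin{equation}
\chi(\LH)-\chi(M)=\frac{g^2}{24\pi^2}\sum_{\rm Weyl}q_1q_2\,\ln\frac{M^2}{\LH^2}
=\frac{(2k-9)g^2}{3\pi^2}\ln\frac{M^2}{\LH^2}.
\end{equation}

The portal mixing of $X_1$ with the photon is $\epsilon_1=\sqrt2\,\epsilon$. It breaks the $\mathbb Z_2$ and splits $m_{12}$ from $m_{23}$ at order $\epsilon^2$. By Eq.~\eqref{eq:sum}, $m_{13}^2-(m_{12}+m_{23})^2=(m_{12}-m_{23})^2$, so the effect on $\delta$ is only of order $\epsilon^4$. A mixing $\epsilon_2$ of $X_2$ would shift $\chi$ by a term of order $\epsilon_1\epsilon_2$, and we require $|\epsilon_2|\lesssim3\times10^{-5}$. This choice is radiatively stable, because no field in Table~\ref{tab:model} carries both hypercharge and $X_{1,2}$ charge.

\section{The relic density}

The width of $X_+$ into the two DM species is
\begin{equation}
\Gamma_{\rm DM}=2\,\frac{g_\Phi^2m_+}{48\pi}\Big(1-\frac4{\rho^2}\Big)^{3/2}=\frac{m^3(\rho^2-4)^{3/2}}{288\pi f^2},
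\end{equation}
which is $6\times10^{-12}$~GeV for the benchmark. Its leptonic width alone is $2\epsilon^2\alpha m_+/3\simeq10^{-9}$~GeV, so $X_+$ stays in equilibrium with the SM. Let $n$ be the total density of the four DM states; the density of $R$ is negligible at freeze-out. Decays and inverse decays give $\dot n+3Hn=-\langle\sigma v\rangle(n^2-n_{\rm eq}^2)$. With $n_+^{\rm eq}=3(m_+T/2\pi)^{3/2}e^{-\rho x}$ and $n_{\rm eq}=4(mT/2\pi)^{3/2}e^{-x}$, we find
\begin{equation}
\langle\sigma v\rangle=\frac{2\Gamma_{\rm DM}\,n_+^{\rm eq}}{n_{\rm eq}^2}
=\frac{\big[2\pi x\,\rho(\rho^2-4)\big]^{3/2}}{768\pi f^2}\,e^{-(\rho-2)x},\qquad
J\equiv\int_{x_f}^\infty\frac{dx}{x^2}\langle\sigma v\rangle=\frac{\sqrt2\,\pi}{384}\frac{B(\rho)}{f^2}.
\end{equation}
Relativistic corrections multiply $J$ by $1-3.6/x\simeq0.86$. The standard freeze-out solution~\cite{KT} is
\begin{equation}
\Omega h^2=\frac{1.07\times10^9~{\rm GeV}^{-1}}{\sqrt{g_*}\,M_{\rm Pl}\,J},\qquad
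x_f=\ln\frac{0.038\times4\,M_{\rm Pl}\,m\,\langle\sigma v\rangle}{\sqrt{g_*x_f}} .
\end{equation}
With $\sqrt{g_*}\simeq3.5$, this gives $x_f\simeq20$ and Eq.~\eqref{eq:relic}. At $\rho=2.12$ one has $B=0.088$ and $\partial\ln\Omega/\partial\ln\rho\simeq29$. Since $\partial\ln\rho/\partial\ln g^2=m_0^2/2m^2=0.28$, the sensitivity to $g^2$ is $8$.

Resonant annihilation can drive the DM out of kinetic equilibrium~\cite{Binder}, so we check this assumption. Electrons and positrons of momentum $p$ scatter through $X_-$ with
\begin{equation}
\frac{d\sigma}{dq^2}=\frac{(3g_\Phi\epsilon e)^2}{4\pi}\,\frac{1-q^2/4p^2}{(q^2+m_-^2)^2}.
\end{equation}
Summing over their four states, the momentum relaxation rate is
\begin{equation}
\gamma=\frac4{6mT}\int\!\frac{d^3p}{(2\pi)^3}\,n_F(1-n_F)\int_0^{4p^2}\!dq^2\,q^2\frac{d\sigma}{dq^2}
=\frac{(3g_\Phi\epsilon e)^2T^2}{72\pi m}\,\bar I .
\end{equation}
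Here $\bar I$ is the thermal average of $I(u)=(1+2/u)\ln(1+u)-2$, with $u=4p^2/m_-^2$. Evaluating it at the mean momentum $p\simeq3.3\,T$ gives $2\gamma/H\simeq84$, $38$ and $19$ at $x=20$, $30$ and $40$. More than $90\%$ of $J$ accumulates in this interval. Scattering on muons and on $X_-$, which we omit, increases $\gamma$.

Each annihilation removes a kinetic energy $(z+\frac32)T$, where $z=(\rho-2)x$, instead of the average $3T$. With $Y=n/s$, the DM temperature therefore lags by
\begin{equation}
\frac{T-T_{\rm DM}}T\simeq\frac H{2\gamma}\left[1+\frac{z-3/2}3\left|\frac{d\ln Y}{d\ln x}\right|\right].
\end{equation}
The logarithmic derivative is at most $20$ at $x=20$, and is about $1.3$ at $x=30$ and $0.4$ at $x=40$. The lag thus stays below $10\%$. It changes $\langle\sigma v\rangle$ by $z-\frac32$ times this fraction, and $J$ by less than about $20\%$.

\section{The self-interaction cross-section}

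For relative velocity $v\ll1$, we have $s-m_R^2=m^2(v^2-v_R^2)$. The only open decay channel of $R$ is $\Phi_1\Phi_2$, with $m_R\Gamma_R=\mu^2v/32\pi$. The scattering is isotropic, with
\begin{equation}\label{eq:BW}
\sigma_{12}=\frac{\mu^4}{64\pi m^6}\,\frac1{(v^2-v_R^2)^2+w^2v^2},\qquad w=\frac{\mu^2}{32\pi m^2}.
\end{equation}
At $v=v_R$ this reaches the $s$-wave unitarity limit $16\pi/(m^2v^2)$. For the benchmark, $w=5\times10^{-9}\ll v_R$, so the resonance is narrow and
\begin{equation}
\sigma_{12}\simeq\frac{\pi\mu^2}{4m^4v_R^2}\,\delta(v-v_R).
\end{equation}
The four DM states are equally abundant, so one quarter of all pairs are $\Phi_1\Phi_2$ or $\Phi_1^*\Phi_2^*$. We average with the distribution $4v^2e^{-v^2/v_0^2}/(\sqrt\pi v_0^3)$, for which $\langle v\rangle=2v_0/\sqrt\pi$, and find
\begin{equation}
\langle\sigma v\rangle=\frac{\sqrt\pi\,\mu^2v_R}{4m^4v_0^3}\,e^{-v_R^2/v_0^2}.
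\end{equation}
This agrees with the general narrow-width formula of Ref.~\cite{Chu} and gives Eq.~\eqref{eq:SI}. For the benchmark, the prefactor of $y^2e^{-y}$ is $9.6~{\rm cm^2/g}$, and the maximum lies at $y=2$. Far below the resonance, the tail of Eq.~\eqref{eq:BW} leaves $\sigma_{SI}/m\simeq\mu^4/(256\pi m^7v_R^4)=4\times10^{-5}~{\rm cm^2/g}$. Dark photon exchange and the non-resonant pNGB interactions are smaller still.

\end{document}
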